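# The Newtonian Limit of the Euler–Einstein System for Universes Filled with Nonlinear Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singular limit $\epsilon\to0$ of the Euler–Einstein system with cosmological constant, where $\epsilon$ is the ratio of the size of cosmic structures to the Hubble radius. Our Newtonian solutions have inhomogeneities of arbitrary amplitude throughout space, and they need not decay or be periodic. We require that the density contrast, averaged over a distance $R$, be $O(R^{-1-\sigma})$ for some $\sigma>0$, with a matching condition on the momentum. Every such smooth solution, with or without pressure, is shown to be a uniform limit of exact relativistic solutions, on all of space and on each compact subinterval of its lifespan. These spacetimes stay uniformly close to a Friedmann spacetime, and their backreaction on Hubble scales is $O(\epsilon)$.

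## 1. Introduction

The Euler–Einstein system (EE$_\Lambda^\epsilon$) describes a self-gravitating relativistic fluid. In cosmology, the growth of structure is nevertheless computed from Newtonian equations, such as the Euler–Poisson system (EP$_\Lambda$), often in regions larger than the Hubble radius. In [S], Speck proved a Newtonian limit for a scalar model of this situation, in which localized perturbations of an infinite uniform fluid interact through a screened potential. His model was meant as a guide to Einstein's theory. Here we treat Einstein's theory itself, with no screening and with perturbations that fill all of space.

We first review the closest earlier work. Newtonian limits of isolated systems were obtained by Rendall [Re] for collisionless matter and by Oliynyk [O1] for fluids. In [O2], Oliynyk treats cosmological solutions on a torus. Green and Wald [GW2] point out that this torus shrinks to a point in units of the Hubble radius. They construct approximate relativistic solutions from Newtonian dust cosmologies on Hubble-sized tori, and they explicitly leave open the existence of a corresponding family of exact solutions. Their related conclusion that small-scale structure has negligible backreaction [GW1] is disputed in [B+].

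In [O3], Oliynyk reaches Hubble scales for finitely many, or summably many, localized fluctuations. Liu and Oliynyk [LO1, LO2] prove future-global results for small fluctuations on the shrinking torus and for small localized fluctuations. Stability theorems such as [HS, BFW] concern nearly homogeneous data. None of these results covers a Hubble volume containing $\epsilon^{-3}$ unrelated structures of order-one amplitude, which is the situation of interest in cosmology.

The following is an informal version of Theorem 8.2 and Corollary 8.3.

> **Main Theorem.** Consider a smooth solution of EP$_\Lambda$ on $[0,T]\times\mathbb R^3$, for dust or for a barotropic fluid, with bounded derivatives and with density bounded away from zero. Assume that the averages of its density contrast and momentum density over a distance $R$ are $O(R^{-1-\sigma})$ and $O(R^{-\sigma})$, where $0<\sigma<1$. Then for all small $\epsilon$ there are exact solutions of EE$_\Lambda^\epsilon$ on $[0,T]\times\mathbb R^3$ whose density, velocity and gravitational force differ from the Newtonian ones by $O(\epsilon^\theta)$, uniformly in space, for every $\theta<\sigma/2$. Their metrics are within $O(\epsilon^{1+\theta})$ of the Friedmann metric. Their Hubble-scale averages and their redshifts obey the Friedmann laws up to $O(\epsilon)$.

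The averaging hypothesis is propagated by the Newtonian flow (Proposition 8.1). It is a uniform version of the condition $n_s>-1$ on the spectral index, under which the Newtonian force in an infinite medium is defined [G+]. It includes the Harrison–Zel'dovich scaling $R^{-2}$.

The theorem gives the exact solutions sought in [GW2] for smooth Newtonian cosmologies whose density contrast is bounded, though arbitrarily large. It does not cover contrasts that diverge as $\epsilon\to0$, which the formal scheme of [GW2] allows. It also does not go past shocks or shell crossings, and unlike [LO2] it is not global in time.

The difficulty is that neither natural norm suffices. In the units of a single structure, Sobolev norms over a Hubble ball diverge like $\epsilon^{-3/2}$. Uniformly local norms stay bounded, but gravitational waves cross $\epsilon^{-1}$ structures in unit time and can focus, so there is no uniform wave estimate in those norms. We therefore use both, in three steps.

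1. We apply wave estimates, in mean square over Hubble balls, only to the *spatial* components of the densitized metric. Their matter source is $O(\epsilon^2)$.
2. The gauge condition expresses the second time derivatives of all other components through the spatial ones. The remaining equations then become elliptic, and they give the force pointwise.
3. We compare the two fluids in uniformly local norms. The force loses a factor $|\log\epsilon|$. Because it depends on the density only through a time integral of the momentum, the total loss is $\exp(C|\log\epsilon|^{1/2})$.

The conformal wave gauge is taken from [O3]. Using a wave gauge condition to improve estimates for some metric components is familiar from [LR]. The combination of energy currents with estimates for a screened Laplacian follows [S], and screening as a way to define the force is Kiessling's [Ki]. The use of the material derivative to avoid a loss of regularity for dust is adapted from [HS].

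### 1.1. Outline of the structure of the paper

Section 2 fixes notation. Sections 3 and 4 present the relativistic and Newtonian systems. Section 5 contains two linear energy estimates, and Section 6 constructs the initial data. The uniform nonlinear estimates are in Section 7. Section 8 contains Newtonian local existence, the main theorem and its consequences. The calculus inequalities are proved in the appendices.

## 2. Remarks on the Notation

We fix an integer $s\ge4$ and $\sigma\in(0,1)$. We assume $0<\epsilon\le1/2$ and set $\ell=1+|\log\epsilon|$.

### 2.1. Differential operators

The relativistic coordinates are $(t,X)$, and the Newtonian spatial coordinate is $x=X/\epsilon$. The symbols $\nabla$, $\operatorname{div}$, $\Delta$ and $\partial_i$ refer to $X$, and $\partial=(\partial_t,\nabla)$. The symbols $D=\epsilon\nabla$, $D\cdot$ and $\Delta_x$ refer to $x$, and $I$ denotes a spatial multi-index. Greek indices run from 0 to 3 and Latin indices from 1 to 3. A semicolon denotes the covariant derivative of the spacetime metric $g$.

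A function is *regular* if all spatial derivatives of it and of its first time derivative are bounded and continuous. No uniformity in $\epsilon$ is implied.

### 2.2. Norms

We define
$$\|\varphi\|_k=\sup_{x_0}\sum_{|I|\le k}\|D^I\varphi\|_{L^2(|x-x_0|<1,\,dx)},\qquad |\varphi|_k=\sup_{X_0}\sum_{|I|\le k}\|D^I\varphi\|_{L^2(|X-X_0|<1,\,dX)}.$$
The first norm examines each structure separately. The second is a root mean square over a Hubble ball. We also use
$$|\varphi|_\sharp=|\varphi|_0+\epsilon^{\sigma}|\nabla\varphi|_{s-2}=|\varphi|_0+\epsilon^{\sigma-1}|D\varphi|_{s-2}.$$
The norm of an array is the sum of the norms of its components. For a scalar–vector pair $w=(n,v)$ and the parameter $\delta\in[0,1]$ of (3.2), we set
$$\|w\|_*=\|n\|_{s-1}+\delta\|n\|_s+\|v\|_s.$$

Fix a Schwartz function $\chi(x)$ whose Fourier transform equals 1 on the unit ball and is supported in the ball of radius 2. With $\chi_R=R^{-3}\chi(\cdot/R)$, the decay of large-scale averages is measured by
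$$[\varphi]_\beta=\sup_{R\ge1}R^\beta\|\chi_R*\varphi\|_{L^\infty}.$$
Finally, we write
$$\mathcal K_\kappa=(\kappa^2-\Delta_x)^{-1},\qquad G=(1-\Delta)^{-1}=\epsilon^2\mathcal K_\epsilon .$$

### 2.3. Constants

We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of $\epsilon$, $\delta$ and $\kappa$. Constants may depend on $s$, $\sigma$, $T$, the background, the equation of state and the bounds assumed at that point.

## 3. The Origin of the EE$_\Lambda^\epsilon$ System

### 3.1. The equations with $\epsilon$ as a parameter

We set the speed of light and Newton's constant equal to 1. The equations are
$$\mathrm{Ein}(g)^{\mu\nu}+\Lambda g^{\mu\nu}=8\pi T^{\mu\nu},\qquad T^{\mu\nu}{}_{;\mu}=0,\qquad (nu^\mu)_{;\mu}=0, \tag{3.1}$$
where $T^{\mu\nu}=(\rho+p)u^\mu u^\nu+pg^{\mu\nu}$, $g(u,u)=-1$, and $n>0$ is the rest mass density. The equation of state is
$$p=\epsilon^2\delta^2f(n),\qquad \rho=n+\epsilon^2\delta^2e(n),\qquad ne'-e=f. \tag{3.2}$$
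Here $f$ is smooth with $f'>0$, and $\delta\in[0,1]$. Dust is the case $\delta=0$. By (3.2), the component of the second equation in (3.1) along $u$ follows from the third.

The background is a flat Friedmann dust metric $a^2(t)\eta$, where $\eta=\mathrm{diag}(-1,1,1,1)$ and $a>0$ is smooth on $[0,T]$. With $\mathcal H=a'/a$, constants $\bar m>0$ and $\Lambda\in\mathbb R$, it satisfies
$$3\mathcal H^2=8\pi\bar m/a+\Lambda a^2,\qquad 2\mathcal H'+\mathcal H^2=\Lambda a^2. \tag{3.3}$$

### 3.2. Newtonian variables

We write
$$g=a^2\gamma,\qquad h^{\mu\nu}=\eta^{\mu\nu}-\sqrt{|\gamma|}\,\gamma^{\mu\nu},\qquad U=h^{00},\quad W^i=h^{0i},\quad Z^{ij}=h^{ij}.$$
To first order in $h$,
$$\gamma_{00}=-1+\tfrac12(U+\operatorname{tr}Z),\quad \gamma_{0i}=-W^i,\quad \gamma_{ij}=\delta_{ij}+Z^{ij}+\tfrac12(U-\operatorname{tr}Z)\delta_{ij}. \tag{3.4}$$
For the fluid we set
$$u=u^0V,\qquad V=(1,\epsilon v),\qquad \partial_V=\partial_t+v\cdot D,\qquad w=(n,v),\qquad m=\sqrt{|g|}\,nu^0.$$
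The last equation in (3.1) is then exactly
$$\partial_tm+D\cdot(mv)=0. \tag{3.5}$$

We collect $h$ and all its first derivatives *except* $\nabla U$ in the array
$$Y=(h,\partial_th,\nabla W,\nabla Z).$$
The following symbols denote expressions that may change from one occurrence to the next:

- $\mathsf L$ is linear in $Y$, with coefficients that are smooth functions of $t$.
- $\mathsf Q$ is a smooth function of $(t,h,\partial h)$ that vanishes to second order at $(h,\partial h)=0$.
- $\mathsf R_k$ is a smooth function of $(t,h,\partial h,\epsilon v)$ that vanishes to order $k$ at $(h,\partial h,\epsilon v)=0$.
- $\mathsf S$ is a smooth function of $(t,\epsilon,\delta,h,w)$, smooth up to $\epsilon=0$ and $\delta=0$.

### 3.3. The gravitational equations

We impose the gauge condition $\partial_\mu h^{\mu\nu}=0$, that is,
$$\partial_tU=-\operatorname{div}W,\qquad \partial_tW=-\operatorname{div}Z. \tag{3.6}$$
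Let
$$\mathcal P=(\eta^{\alpha\beta}-h^{\alpha\beta})\partial_\alpha\partial_\beta=-\partial_t^2+\Delta-h^{\alpha\beta}\partial_\alpha\partial_\beta.$$
In this gauge $2|\gamma|\,\mathrm{Ein}(\gamma)^{\mu\nu}=-\mathcal Ph^{\mu\nu}+\mathsf Q$; see [O3, §2].

With $\omega=\log a$, the conformal transformation law is
$$\mathrm{Ein}(\gamma)=\mathrm{Ein}(g)+2\,\mathrm{Hess}_\gamma\,\omega-2\,d\omega\otimes d\omega-(2\Box_\gamma\omega+|d\omega|_\gamma^2)\gamma.$$
The gauge condition gives $\Box_\gamma\omega=\mathcal H'\gamma^{00}$. Using (3.3), we obtain
$$\mathcal Ph^{\mu\nu}=-16\pi\tau^{\mu\nu}+|\gamma|\Big(\frac{16\pi\bar m}{a}\gamma^{0\mu}\gamma^{0\nu}+2\Lambda a^2(1+\gamma^{00})\gamma^{\mu\nu}+4\mathcal H\gamma^{\mu\alpha}\gamma^{\nu\beta}\Gamma^0_{\alpha\beta}\Big)+\mathsf Q,$$
where $\tau^{\mu\nu}=a^4|\gamma|T^{\mu\nu}$ and $\Gamma$ denotes the Christoffel symbols of $\gamma$. To first order,
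$$\Gamma^0_{00}=-\tfrac12\partial_t\gamma_{00},\qquad \Gamma^0_{0i}=-\tfrac12\partial_i\gamma_{00},\qquad \Gamma^0_{ij}=\tfrac12(\partial_t\gamma_{ij}-\partial_i\gamma_{0j}-\partial_j\gamma_{0i}).$$
Hence $\nabla U$ occurs linearly only in the mixed components:
$$\begin{aligned}
\mathcal PU&=-16\pi(\tau^{00}-\bar m/a)+\mathsf L+\mathsf Q,\\
\mathcal PW^i&=-16\pi\tau^{0i}+\mathcal H\partial_iU+\mathsf L+\mathsf Q,\\
\mathcal PZ^{ij}&=-16\pi\tau^{ij}+\mathsf L+\mathsf Q.
\end{aligned} \tag{3.7}$$
Since $au^0=(-\gamma(V,V))^{-1/2}=1+h\mathsf S+\epsilon^2\mathsf S$, we have
$$\begin{aligned}
m&=a^3n+h\mathsf S+\epsilon^2\mathsf S, & a\tau^{00}&=m+h\mathsf S+\epsilon^2\mathsf S,\\
a\tau^{0i}&=\epsilon(mv^i+h\mathsf S+\epsilon^2\mathsf S), & \tau^{ij}&=\epsilon^2\mathsf S.
\end{aligned} \tag{3.8}$$

### 3.4. The fluid equations

Set $\beta_j=-\gamma_{j\nu}V^\nu/\gamma(V,V)$. The vectors
$$e_j=\frac{\partial u}{\partial(\epsilon v^j)}=u^0(\partial_j+\beta_jV)$$
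span the orthogonal complement of $u$. As differential operators they satisfy $\epsilon e_j=u^0\mathcal D_j$, where $\mathcal D_j=D_j+\epsilon\beta_j\partial_V$.

Divide the last equation of (3.1) by $u^0$. Contract the second with $e_j$ and divide by $\epsilon u^0(\rho+p)$. This gives
$$\partial_Vn+n\mathcal D_jv^j=b_0,\qquad A_{jk}\partial_Vv^k+\delta^2\xi\,\mathcal D_jn=b_j, \tag{3.9}$$
where
$$A_{jk}=g(e_j,e_k)=\delta_{jk}+\mathsf R_1,\qquad \beta_j=\mathsf R_1,\qquad \xi=f'(n)/(\rho+p).$$
The term $b_0$ equals $-n\,u^\mu{}_{;\mu}/u^0$, computed with $v$ held constant. The other terms are
$$b_j=-\epsilon^{-1}(au^0)^2\big[(\delta_j^\nu+\beta_jV^\nu)\gamma_{\nu\lambda}\Gamma^\lambda_{\alpha\beta}V^\alpha V^\beta+\mathcal H\gamma_{j\nu}V^\nu\big].$$
Expanding with (3.4), we find
$$b_0=-3\mathcal Hn+n\mathsf R_1,\qquad b_j=-\mathcal Hv^j+F^j+\epsilon^{-1}\mathsf R_2, \tag{3.10}$$
where the gravitational force is
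$$F=\epsilon^{-1}\big(\tfrac14\nabla(U+\operatorname{tr}Z)+\partial_tW+\mathcal HW\big). \tag{3.11}$$
For $\delta>0$, multiplying the first equation in (3.9) by $\delta^2\xi/n$ makes (3.9) symmetric hyperbolic. We call (3.7) and (3.9) the *reduced system*.

## 4. The Formal Limit $\epsilon\to0$

The EP$_\Lambda$ system, for $w_N=(n_N,v_N)$ and $m_N=a^3n_N$, is
$$\begin{aligned}
&\partial_tm_N+D\cdot(m_Nv_N)=0,\\
&\partial_tv_N+v_N\cdot Dv_N+\mathcal Hv_N+\delta^2\frac{f'(n_N)}{n_N}Dn_N=F_N,\\
&F_N=\frac{4\pi}{a}D\mathcal K_0(m_N-\bar m).
\end{aligned} \tag{4.1}$$
By Lemma B.1, $F_N$ is defined whenever $[m_N-\bar m]_{1+\sigma}<\infty$. It is the limit of the screened forces as $\kappa\to0$, and $D\cdot F_N=-4\pi a^{-1}(m_N-\bar m)$.

**Definition 4.1.** A regular solution of (4.1) on $[0,T]\times\mathbb R^3$ is *$\sigma$-homogeneous with bound $B$* if $n_N>0$ and, for all $t$,
$$\|w_N\|_{s+2}+\|1/n_N\|_{L^\infty}+[m_N-\bar m]_{1+\sigma}+[m_Nv_N]_\sigma\le B.$$

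**Example 4.2.** Let $\phi$ and $\Psi$ be an arbitrary scalar and an arbitrary matrix field with bounded derivatives of all orders. The data
$$m_N=\bar m+\Delta_x\phi,\qquad m_Nv_N=D\cdot\Psi$$
satisfy these conditions for every $\sigma$, provided $\inf m_N>0$. More generally, for uniformly bounded sequences $\phi_k,\Psi_k$ one may take
$$m_N=\bar m+\sum_{k\ge0}2^{-(1+\sigma)k}(\Delta_x\phi_k)(2^{-k}x),\qquad m_Nv_N=\sum_{k\ge0}2^{-\sigma k}(D\cdot\Psi_k)(2^{-k}x).$$
Indeed, for $R\ge2^k$ convolution with $\chi_R$ gains a factor $(2^k/R)^2$ in the first sum and $2^k/R$ in the second. Bounded stationary random fields $\phi_k,\Psi_k$ give statistically homogeneous data with structure on every scale.

## 5. Energy Currents

In this section $h$, $\partial h$ and $w$ are regular, $\epsilon$ is small depending on $C_0$, and
$$\|h\|_s+\|\partial h\|_s\le C_0\epsilon,\qquad \|w\|_*+\|1/n\|_{L^\infty}+\|\partial_Vw\|_{s-1}\le C_0. \tag{5.1}$$

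**Lemma 5.1.** *Let $\dot w=(\dot n,\dot v)$ be a regular solution of*
$$\partial_V\dot n+n\mathcal D_j\dot v^j=r_0,\qquad A_{jk}\partial_V\dot v^k+\delta^2\xi\mathcal D_j\dot n=r_j.$$
*Then, with $r=(r_0,r_j)$,*
$$\|\partial_V\dot w\|_{s-1}\lesssim\|\dot w\|_*+\|r\|_*, \tag{5.2}$$
$$\|\dot w(t)\|_*\lesssim\|\dot w(0)\|_*+\int_0^t(\|\dot w\|_*+\|r\|_*). \tag{5.3}$$
*The bound on $\partial_Vw$ in (5.1) is not needed for (5.2). Both estimates also hold for the Newtonian coefficients $A_{jk}=\delta_{jk}$, $\beta=0$, $\xi=f'/n$.*

*Proof.* The matrix multiplying $\partial_V\dot w$ is the identity plus $O(\epsilon)$ in $\|\cdot\|_{s-1}$. Inverting it gives (5.2).

Apply $\delta D^I$ to the first equation and $D^I$ to the second, for $|I|\le s$. Up to bounded factors, each commutator has the form $[D^I,c]\varphi$, with $\varphi$ a component of $D\dot w$ or $\partial_V\dot w$. Such a term carries one factor $\delta$ if $c$ depends on $n$, and a further factor $\delta$ if $\varphi$ is a component of $D\dot n$. By Lemma A.1(b) and (5.2), the commutators are therefore $\lesssim\|\dot w\|_*+\|r\|_*$ in $\|\cdot\|_0$.

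Write $\dot w_I=D^I\dot w$ and define
$$J^0=\delta^2\frac\xi n\dot n_I^2+2\epsilon\delta^2\xi\beta_j\dot n_I\dot v_I^j+A_{jk}\dot v_I^j\dot v_I^k,\qquad J^k=v^kJ^0+2\delta^2\xi\dot n_I\dot v_I^k.$$
Then $J^0\approx\delta^2\dot n_I^2+|\dot v_I|^2$ and $|J^k|\lesssim J^0$. By the equations, $|\partial_tJ^0+D_kJ^k|$ is bounded by a constant times $J^0$ plus $(J^0)^{1/2}$ times the differentiated sources and commutators.

Integrate against $\exp(-\sqrt{1+|x-x_0|^2})\,dx$ and take the supremum over $x_0$. This gives
$$\delta^2\|\dot n(t)\|_s^2+\|\dot v(t)\|_s^2\lesssim\|\dot w(0)\|_*^2+\int_0^t\|\dot w\|_*(\|\dot w\|_*+\|r\|_*).$$
The same bound holds for $\|\dot n(t)\|_{s-1}^2$. To see this, use the current $(D^I\dot n)^2(1,v)$ for $|I|\le s-1$, together with (5.2). Taking the supremum over $[0,t]$ and dividing by $\sup\|\dot w\|_*$ gives (5.3). ∎

The next lemma trades a spatial derivative of a source for a material derivative.

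**Lemma 5.2.** *If $\psi$, $\partial\psi$ and $S$ are regular and $\mathcal P\psi=E+\partial_iS^i$, then*
$$|\partial\psi(t)|_0^2\lesssim|\partial\psi(0)|_0^2+|S(0)|_0^2+\int_0^t\big(|E|_0^2+|\partial_VS|_0^2\big).$$

*Proof.* Let $\mathfrak g^{\alpha\beta}=\eta^{\alpha\beta}-h^{\alpha\beta}$. Both $\partial\mathfrak g$ and $\partial V$ are bounded, the latter because $\nabla(\epsilon v)=Dv$. Commuting $\partial_i$ with $\partial_V$ gives
$$\partial_iS^i\,\partial_V\psi=\partial_i(S^i\partial_V\psi)-\partial_\alpha(V^\alpha S^i\partial_i\psi)+O\big((|S|+|\partial_VS|)|\partial\psi|\big).$$
Consider the current
$$J^\alpha=\big(\mathfrak g^{\alpha\beta}\partial_\beta\psi-\delta^\alpha_iS^i\big)\partial_V\psi-V^\alpha\big(\tfrac12\mathfrak g^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi-S^i\partial_i\psi+4|S|^2\big).$$
It satisfies $-J^0\approx|\partial\psi|^2+|S|^2$ and $|J^k|\lesssim-J^0$, and
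$$|\partial_\alpha J^\alpha|\lesssim-J^0+|E|^2+|\partial_VS|^2.$$
Integrate against $\exp(-\sqrt{1+|X-X_0|^2})\,dX$, apply Gronwall's inequality, and take the supremum over $X_0$. ∎

## 6. The Initial Data

The $0\nu$ components of Einstein's equations are the constraint equations. For data satisfying (3.6), they say that the first two equations of (3.7) hold when $\partial_t^2U$ and $\partial_t^2W$ are computed by differentiating (3.6). The fluid enters them only through $\tau^{0\nu}$. Set
$$\mathscr E=|Y|_\sharp+|\nabla\partial Z|_\sharp .$$

**Definition 6.1.** Data $(h,\partial_th,w)$ at $t=0$, with bounded derivatives of all orders, are *$K$-admissible* for $w_N$ if they satisfy (3.6), the constraint equations, and
$$\|h\|_s+\|\partial h\|_s\le K\epsilon,\qquad \mathscr E\le K\epsilon^{1+\sigma}, \tag{6.1}$$
$$\|w-w_N\|_*\le K\epsilon^{\sigma/2},\qquad \|m-m_N\|_{s-1}\le K\epsilon^{1+\sigma/2}. \tag{6.2}$$

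**Proposition 6.2.** *There is $K=K(B)$ such that, for all sufficiently small $\epsilon$, every $\sigma$-homogeneous solution with bound $B$ has $K$-admissible data.*

*Proof.* At $t=0$ take $Z=\partial_tZ=0$, $\partial_tW=0$, $\partial_tU=-\operatorname{div}W$, and
$$U=\frac{16\pi}aG(m_N-\bar m),\qquad W=\epsilon GJ,\qquad J=\frac{16\pi}am_Nv_N-\epsilon^{-1}\mathcal H\nabla U.$$
Lemma B.1 with $\kappa=\epsilon$ gives
$$\|U\|_s\lesssim\epsilon^{1+\sigma},\qquad \|\nabla U\|_s\lesssim\epsilon,\qquad \|J\|_s+[J]_\sigma\lesssim1.$$
A second application gives $\|W\|_s+\|\nabla W\|_s\lesssim\epsilon^{1+\sigma}$ and $\|\nabla^2W\|_s\lesssim\epsilon$. Hence (6.1) holds.

We solve the constraints for the fluid variables. Differentiating (3.6) gives $\partial_t^2U=0$ and $\partial_t^2W=0$. So $\mathcal PU=\Delta U+2W\cdot\nabla\operatorname{div}W$ and $\mathcal PW=\Delta W$, and the constraints read
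$$16\pi\tau^{00}=\frac{16\pi}am_N-U-2W\cdot\nabla\operatorname{div}W+\mathsf L+\mathsf Q,$$
$$16\pi\tau^{0i}=\frac{16\pi}a\epsilon m_Nv^i_N-W^i+\mathsf L+\mathsf Q.$$
They prescribe $a\tau^{00}=m_N+O(\epsilon^{1+\sigma})$ and $a\tau^{0i}/\epsilon=m_Nv_N^i+O(\epsilon^\sigma)$ in $\|\cdot\|_s$.

By (3.8), the map
$$(n,v)\mapsto(a\tau^{00},\,a\tau^{0i}/\epsilon) \tag{6.3}$$
depends smoothly on $(\epsilon,\delta,h)$. For $\epsilon=0$ and $h=0$ it is the diffeomorphism $(n,v)\mapsto a^3(n,nv)$. The implicit function theorem, applied pointwise, gives a solution $w$ with $\|w-w_N\|_s\lesssim\epsilon^\sigma$. Then (3.8) gives $\|m-m_N\|_s\lesssim\epsilon^{1+\sigma}$. ∎

## 7. Uniform-in-$\epsilon$ Estimates

In this section $\delta>0$. The solution $w_N$ is $\sigma$-homogeneous with bound $B$, and the data are $K$-admissible. In order to reach dust later, we allow $w_N$ to solve (4.1) with a parameter $\delta_N\in[0,1]$ satisfying $|\delta^2-\delta_N^2|\le\epsilon$.

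### 7.1. Local existence and the induction hypotheses

We use the standard theory of quasilinear symmetric hyperbolic systems in uniformly local spaces ([Ka]; see also [M, Ch. 2]). Data with bounded derivatives of all orders, taking values in a compact subset of the region of hyperbolicity, launch a unique smooth regular solution. This solution continues as long as its values stay in such a subset and its norm $\|\cdot\|_s$ stays bounded.

For fixed $\epsilon,\delta>0$, this theory applies to the reduced system with unknowns $(h,\partial h,w)$. The gauge condition propagates by the usual argument [Ri, Ch. 14]. The quantity $\partial_\mu h^{\mu\nu}$ and its time derivative vanish initially, by (3.6) and the constraints. By the Bianchi identity and (3.9), it solves a linear homogeneous wave system. Thus the solution satisfies (3.6) and (3.1).

Set $M=K+1+4\sup_t\|F_N\|_s$, which is bounded in terms of $B$ and $K$ by Lemma B.1. Choose $c_0=c_0(B)>0$ so that $\|w-w_N\|_*\le c_0$ implies $n\ge1/(2B)$. For the rest of this section we work on an interval $[0,T']\subset[0,T]$ on which the solution exists and
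$$\|w-w_N\|_*\le c_0,\qquad \|h\|_s+\|\partial h\|_s\le M\epsilon. \tag{7.1}$$
Constants are independent of $T'$, and $\epsilon$ is small depending on $B$ and $K$.

### 7.2. The technical lemmas

**Lemma 7.1.** *Assumption (5.1) holds, and*
$$\|\mathsf S\|_{s-1}+\|\partial_V\mathsf S\|_{s-1}+\|\partial^2h\|_{s-1}\lesssim1,\qquad \|\mathsf Q\|_s\lesssim\epsilon^2,\qquad \|\mathsf R_k\|_s\lesssim\epsilon^k.$$

*Proof.* The bounds on $\mathsf S$, $\mathsf Q$ and $\mathsf R_k$ follow from (7.1) and Lemma A.1(b). By (3.10) and (3.11), $\|b\|_*\lesssim1$. Then (5.2) with $\dot w=w$ bounds $\partial_Vw$, and the chain rule bounds $\partial_V\mathsf S$. Finally, $\nabla\partial h=\epsilon^{-1}D\partial h$ is bounded by (7.1), and we solve (3.7) for $\partial_t^2h$. ∎

**Lemma 7.2.** $\ \mathscr E+|\partial^2Z|_\sharp+|\partial_t^2h|_\sharp\lesssim\epsilon^{1+\sigma}$.

*Proof.* Write $\mathscr F=\mathscr E+\epsilon^{1+\sigma}$ and $N=\mathcal PZ=\mathsf L+\mathsf Q+\epsilon^2\mathsf S$. We repeatedly use Lemma A.1(c):
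$$|\varphi|_{s-1}\lesssim|\varphi|_\sharp\lesssim\epsilon^{\sigma-1}|\varphi|_{s-1}.$$

*Step 1: time derivatives.* By Lemma 7.1, $|N|_\sharp\lesssim\mathscr F$. We have
$$\partial_t^2Z=\Delta Z-h^{\alpha\beta}\partial_\alpha\partial_\beta Z-N,\qquad |h\,\partial^2Z|_\sharp\lesssim\epsilon^\sigma|\partial^2Z|_\sharp.$$
Absorbing the last term gives $|\partial^2Z|_\sharp\lesssim\mathscr F$. The gauge condition (3.6) gives
$$\partial_t^2U=\partial_i\partial_jZ^{ij},\qquad \partial\partial_tW=-\partial\operatorname{div}Z.$$
So every component of $\partial_tY$ is a linear combination of components of $Y$ and $\partial^2Z$. Therefore
$$|N|_\sharp+|\partial^2Z|_\sharp+|\partial_tY|_\sharp\lesssim\mathscr F. \tag{7.2}$$

*Step 2: spatial derivatives.* By (3.7), (3.8) and Lemma 7.1, both $\mathcal PW$ and $h\,\partial^2W$ are $O(\epsilon)$ in $\|\cdot\|_{s-1}$. Hence $|\Delta W|_{s-1}\lesssim\epsilon+\mathscr F$. By Lemma B.2(c), the same bound holds for $\nabla^2W$. Since $\nabla\partial_tU=-\nabla\operatorname{div}W$, we obtain
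$$|\partial Y|_{s-1}\lesssim\epsilon+\mathscr F. \tag{7.3}$$

*Step 3: the material derivative of the source.* We claim that
$$|\partial_VN|_\sharp\lesssim\mathscr F. \tag{7.4}$$
Write $\partial_V\mathsf L=\partial_t\mathsf L+\epsilon v\cdot\nabla\mathsf L$. The first term is controlled by (7.2). By (7.3), the second has $\sharp$-norm $\lesssim\epsilon^\sigma(\epsilon+\mathscr F)\lesssim\mathscr F$.

The components of $\partial_t(h,\partial h)$ are among those of $(Y,\partial Y)$, and $\|D(h,\partial h)\|_{s-1}\lesssim\epsilon$. Since $\mathsf Q$ vanishes to second order, $|\partial_V\mathsf Q|_{s-1}\lesssim\epsilon(\epsilon+\mathscr F)$. Hence $|\partial_V\mathsf Q|_\sharp\lesssim\mathscr F$. Finally, $|\epsilon^2\partial_V\mathsf S|_\sharp\lesssim\epsilon^{1+\sigma}$ by Lemma 7.1. This proves (7.4).

*Step 4: the energy estimate.* For $|I|\le s-1$, let $c_I=1$ if $I=0$ and $c_I=\epsilon^{\sigma-1}$ otherwise. Then $|\varphi|_\sharp\approx\sum_Ic_I|D^I\varphi|_0$. The function $\psi=\partial_iD^IZ$ satisfies
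$$\mathcal P\psi=E+\partial_i(D^IN),\qquad E=D^I(\partial_ih^{\alpha\beta}\,\partial_\alpha\partial_\beta Z)+[D^I,h^{\alpha\beta}]\,\partial_i\partial_\alpha\partial_\beta Z.$$
We have $\|Dh\|_{s-1}|\nabla\partial^2Z|_{s-2}=\|\nabla h\|_{s-1}|D\partial^2Z|_{s-2}$. So Lemma A.1(b) gives $|E|_0\lesssim\epsilon|\partial^2Z|_{s-1}$, and $c_I|E|_0\lesssim\mathscr F$.

Next, $\partial_VD^IN=D^I\partial_VN-[D^I,v]\cdot DN$. Thus, by (7.2) and (7.4),
$$c_I|\partial_VD^IN|_0\lesssim|\partial_VN|_\sharp+\epsilon^{\sigma-1}|DN|_{s-2}\lesssim\mathscr F.$$
Lemma 5.2 and (6.1) now yield
$$|\nabla\partial Z(t)|_\sharp^2\lesssim\epsilon^{2+2\sigma}+\int_0^t\mathscr F^2.$$
Integrating the bound for $\partial_tY$ in (7.2) gives the same inequality for $|Y(t)|_\sharp^2$. By Gronwall's inequality, $\mathscr F\lesssim\epsilon^{1+\sigma}$, and (7.2) completes the proof. ∎

We now convert these mean square bounds into bounds on each individual structure.

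**Lemma 7.3.** *We have*
$$\|(W,Z,\partial_tW,\partial Z)\|_s\lesssim\epsilon^{1+\sigma/2},\qquad \|(\nabla W,\partial_tU)\|_s\lesssim\epsilon^{1+\sigma/5}, \tag{7.5}$$
$$U=\frac{16\pi}aG(m-\bar m)+U',\qquad \|U'\|_s+\|\nabla U'\|_s\lesssim\epsilon^{1+\sigma/2}. \tag{7.6}$$

*Proof.* The first bound in (7.5) follows from Lemma 7.2, Lemma A.1(d) and (3.6).

Call a function $\varphi$ *negligible* if it is a sum of terms of the following two types:

1. terms with $|\cdot|_\sharp\lesssim\epsilon^{1+\sigma}$;
2. terms with $|\cdot|_0\lesssim\epsilon^{1+\sigma}$ and $\|\cdot\|_{s-1}\lesssim\epsilon$.

By Lemma B.2(b) and (c), a negligible function satisfies $\|G\varphi\|_s+\|\nabla G\varphi\|_s\lesssim\epsilon^{1+\sigma/2}$. By Lemmas 7.1 and 7.2, the terms $\mathsf L$, $\mathsf Q$, $\epsilon^2\mathsf S$ and $\partial_t^2h$ are of the first type. The terms $h\mathsf S$ and $h\,\partial^2h$ are of the second.

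Since $\Delta=\mathcal P+\partial_t^2+h^{\alpha\beta}\partial_\alpha\partial_\beta$, equations (3.7) and (3.8) give, modulo negligible functions,
$$(1-\Delta)U\equiv\frac{16\pi}a(m-\bar m),\qquad (1-\Delta)W\equiv P:=\frac{16\pi}a\epsilon mv-\mathcal H\nabla U.$$
The first relation proves (7.6).

The second shows that $W-GP$ and its gradient are $O(\epsilon^{1+\sigma/2})$ in $\|\cdot\|_s$. In particular $\|GP\|_{L^\infty}\lesssim\epsilon^{1+\sigma/2}$. Since $\|P\|_{s-1}\lesssim\epsilon$, Lemma B.2(a) gives $\|\nabla^2GP\|_{s-1}\lesssim\epsilon\ell$. By Landau's inequality,
$$\|\nabla GP\|_s\lesssim\|GP\|_{L^\infty}^{1/2}\|\nabla^2GP\|_{L^\infty}^{1/2}+\epsilon\|\nabla^2GP\|_{s-1}\lesssim\epsilon^{1+\sigma/5}.$$
Together with $\partial_tU=-\operatorname{div}W$, this proves the second bound in (7.5). ∎

**Lemma 7.4.** $\ \|w-w_N\|_*+\|F-F_N\|_s+\epsilon^{-1}\|U\|_s\lesssim\epsilon^{\sigma/2}e^{C\sqrt\ell}$.

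*Proof.* Define
$$\dot w=w-w_N,\qquad y=\|\dot w\|_*,\qquad q(t)=\int_0^t(mv-m_Nv_N),\qquad z=\|q\|_0.$$
Both systems conserve mass exactly, so
$$m-m_N=(m-m_N)|_{t=0}-D\cdot q. \tag{7.7}$$
By (3.8), $\|m-m_N\|_{s-1}\lesssim y+\epsilon$. Hence
$$\|D\cdot q\|_{s-1}\lesssim y+\epsilon,\qquad z\le\|q\|_{s-1}\lesssim\epsilon+\int_0^ty. \tag{7.8}$$

We first estimate the force. Note that $\epsilon^{-1}\nabla G=D\mathcal K_\epsilon$. By (3.11), Lemma 7.3 and (7.7), up to an error $O(\epsilon^{\sigma/2})$ in $\|\cdot\|_s$,
$$\frac a{4\pi}(F-F_N)=(D\mathcal K_\epsilon-D\mathcal K_0)(m_N-\bar m)+\epsilon^{-1}\nabla G\big((m-m_N)|_{t=0}\big)-\nabla G\operatorname{div}q.$$
The first term is $O(\epsilon^\sigma)$ by Lemma B.1. The second is $O(\epsilon^{\sigma/2})$ by (6.2) and Lemma B.2(b). For the third we use Lemma B.2(a) and (7.8). Thus
$$\|F-F_N\|_s\lesssim y+\ell z+\epsilon^{\sigma/2}. \tag{7.9}$$

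Subtracting (4.1) from (3.9), we see that $\dot w$ solves the system of Lemma 5.1 with
$$\begin{aligned}
r_0&=-3\mathcal H\dot n-\dot v\cdot Dn_N-\dot n\,D\cdot v_N+r_0',\\
(r_j)&=F-F_N-\mathcal H\dot v-\dot v\cdot Dv_N-\delta^2\Big(\xi-\frac{f'(n_N)}{n_N}\Big)Dn_N+(r_j').
\end{aligned}$$
The remainder $r'$ consists of the terms containing $\mathsf R_1$, $\epsilon^{-1}\mathsf R_2$, $A_{jk}-\delta_{jk}$, $\epsilon\beta_j$ or $\delta^2-\delta_N^2$. It satisfies $\|r'\|_*\lesssim\epsilon$, by Lemma 7.1 and the bound $\|w_N\|_{s+2}\le B$. By Lemma A.1(b) and (7.9),
$$\|r\|_*\lesssim y+\ell z+\epsilon^{\sigma/2}.$$

Now (5.3) and (6.2) give $y\lesssim\epsilon^{\sigma/2}+\int_0^t(y+\ell z)$. Adding $\sqrt\ell$ times the bound for $z$ in (7.8), we get
$$y+\sqrt\ell\,z\lesssim\epsilon^{\sigma/2}+\sqrt\ell\int_0^t(y+\sqrt\ell\,z).$$
Gronwall's inequality gives $y+\sqrt\ell\,z\lesssim\epsilon^{\sigma/2}e^{C\sqrt\ell}$. The bound for $F-F_N$ follows from (7.9) after increasing $C$.

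Finally, by (7.7),
$$G(m-\bar m)=\epsilon^2\mathcal K_\epsilon(m_N-\bar m)+G\big((m-m_N)|_{t=0}\big)-\epsilon\operatorname{div}Gq.$$
In $\|\cdot\|_s$, these three terms are $O(\epsilon^{1+\sigma})$, $O(\epsilon^{1+\sigma/2})$ and $O(\epsilon\|q\|_{s-1})$, by Lemmas B.1 and B.2(b). The bound for $U$ follows from (7.6) and (7.8). ∎

## 8. The Non-Relativistic Limit of the EE$_\Lambda^\epsilon$ System

### 8.1. Local existence for EP$_\Lambda$

The next result shows that the data of Example 4.2 launch solutions to which the main theorem applies. The underlying observation, that conservation of mass and momentum limits the growth of large-scale fluctuations, goes back to Zel'dovich; see [P, §28].

**Proposition 8.1.** *Let $\delta\in[0,1]$. Suppose that $(m_0,v_0)$ has bounded derivatives of all orders, that $\inf m_0>0$, and that $[m_0-\bar m]_{1+\sigma}+[m_0v_0]_\sigma<\infty$. Then these data launch a $\sigma$-homogeneous solution of (4.1) on an interval of positive length.*

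*Proof.* We drop the subscript $N$. First assume $\delta>0$, and replace $\mathcal K_0$ by $\mathcal K_\kappa$ with $0<\kappa\le1$. The force is then a bounded linear function of $m-\bar m$ in each norm $\|\cdot\|_k$. The usual iteration for symmetric hyperbolic systems therefore gives a local regular solution.

Write $F=-D\Phi$ with $\Phi=-4\pi a^{-1}\mathcal K_\kappa(m-\bar m)$. The momentum equation becomes
$$\partial_t(mv)+\mathcal Hmv-\bar mF=-D\cdot\Pi, \tag{8.1}$$
$$\Pi=mv\otimes v+\delta^2a^3f\,\mathrm{Id}+\frac a{4\pi}\Big(F\otimes F-\tfrac12(|F|^2+\kappa^2\Phi^2)\mathrm{Id}\Big).$$
Let $\mathscr A=[m-\bar m]_{1+\sigma}+[mv]_\sigma$. To see that $\mathscr A$ is finite, set
$$\mathscr A_R=R^{1+\sigma}\|\chi_R*(m-\bar m)\|_{L^\infty}+R^\sigma\|\chi_R*(mv)\|_{L^\infty}.$$
The continuity equation, (8.1) and Bernstein's inequality give $\mathscr A_R(t)\le\mathscr A_R(0)+C_\kappa\int_0^t(\mathscr A_R+\|\Pi\|_{L^\infty})$, uniformly in $R\ge1$.

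Lemma B.1 now gives, uniformly in $\kappa$,
$$\|F\|_s+[F]_\sigma+\kappa\|\Phi\|_{L^\infty}\lesssim\|m-\bar m\|_{s-1}+\mathscr A.$$
Using the two equations again, we find
$$\mathscr A(t)\le\mathscr A(0)+C\int_0^t\big(\mathscr A+\|m-\bar m\|_{s-1}+\|\Pi\|_{L^\infty}\big)$$
with $C$ independent of $\kappa$. Combine this with Lemma 5.1 for $\dot w=w$ and with $\partial_Vn=-n(D\cdot v+3\mathcal H)$. It follows that $\|w\|_*+\|1/n\|_{L^\infty}+\mathscr A$ stays bounded on an interval independent of $\kappa$ and $\delta$.

The proof of Lemma 5.1 can be repeated at any order $k>s$, using Moser's tame commutator inequality. The resulting inequality is linear in the order $k$ norm. So all higher norms are bounded on the same interval, uniformly in $\kappa$ and $\delta$.

Now let $\kappa\to0$, and for dust let $\delta\to0$ as well. A subsequence converges locally uniformly with all spatial derivatives. The forces converge too, since the dyadic series in Lemma B.1 has uniformly small tails. The limit solves (4.1) and inherits the bounds. ∎

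### 8.2. Statement and proof of the main theorem

**Theorem 8.2 (The cosmological Newtonian limit).** *Fix $s\ge4$, $0<\sigma<1$, $0<\theta<\sigma/2$, an equation of state (3.2), a background (3.3) on $[0,T]$, and constants $B,K$. There exist $\epsilon_0,C>0$, depending only on these choices, with the following property.*

*Let $\delta\in[0,1]$ and $0<\epsilon\le\epsilon_0$. Let $w_N$ be a $\sigma$-homogeneous solution of (4.1) on $[0,T]\times\mathbb R^3$ with bound $B$. Then all $K$-admissible data, which exist for $K\ge K(B)$ by Proposition 6.2, launch a classical solution of (3.1) and (3.6) on $[0,T]\times\mathbb R^3$. For every $t\in[0,T]$ it satisfies*
$$\|w-w_N\|_*+\big\|\tfrac1{4\epsilon}\nabla U-F_N\big\|_s\le C\epsilon^\theta, \tag{8.2}$$
$$\|h\|_s\le C\epsilon^{1+\theta},\qquad |h|_0\le C\epsilon^{1+\sigma},\qquad \|(\partial_th,\nabla W,\nabla Z)\|_s\le C\epsilon^{1+\sigma/5}. \tag{8.3}$$
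*For $\delta>0$ the solution is smooth, and it is the unique regular solution in this gauge.*

*Proof.* First suppose $\delta>0$, in the slightly more general setting of Section 7. For small $\epsilon$, the inequalities (7.1) hold strictly at $t=0$. Consider any interval $[0,T']$ on which they hold.

Since $e^{C\sqrt\ell}=O(\epsilon^{-\nu})$ for every $\nu>0$, Lemmas 7.2–7.4 and (3.11) give (8.2) and (8.3) on this interval. In particular,
$$\|w-w_N\|_*\le C\epsilon^\theta,\qquad \|h\|_s+\|\partial h\|_s\le4\epsilon\|F_N\|_s+C\epsilon^{1+\min(\theta,\sigma/5)}.$$
If $\epsilon_0$ is small, these bounds strictly improve (7.1). By continuity and the continuation principle of Section 7.1, the solution exists and satisfies (7.1) on all of $[0,T]$.

Now consider dust, and fix $\epsilon$. Given $K$-admissible dust data, keep $(h,\partial_th)$. For small $\delta>0$, invert (6.3) to choose fluid data with the same $\tau^{0\nu}$. The new data satisfy the constraints, and they converge to the dust data in every norm $\|\cdot\|_k$ as $\delta\to0$. They are therefore $(K+1)$-admissible for small $\delta$. The first part of the proof, with $\delta_N=0$, gives solutions on $[0,T]$ with bounds independent of $\delta$.

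By Lemma 7.1, $(h,\partial h)$ and $w$ are bounded in $\|\cdot\|_s$ and $\|\cdot\|_{s-1}$, respectively. Their time derivatives are bounded with one fewer derivative. Since $s\ge4$, along a sequence $\delta\to0$ these functions and their first spatial derivatives converge locally uniformly. By the equations, so do $\partial_t^2h$ and $\partial_tw$. The limit has $h\in C^2$ and $w\in C^1$, and it solves (3.1) and (3.6) with $p=0$. The estimates pass to the limit by lower semicontinuity. ∎

**Remark.** The constants depend on $w_N$ only through $B$, so $w_N$ may depend on $\epsilon$. In particular it may be periodic with period $L/\epsilon$, for any $L$. The data of Proposition 6.2 and the solutions constructed above are then periodic. They descend to a torus whose size is an arbitrary multiple of the Hubble radius, as in [GW2].

### 8.3. Backreaction and redshift

Let $\Omega$ be a coordinate ball of $X$-radius $r\ge\epsilon$ in a slice $\{t=\text{const}\}$. Let $\langle\cdot\rangle$ denote the average over $\Omega$ with respect to the induced volume. With $\Theta=u^\mu{}_{;\mu}$, the kinematical backreaction [BE, B] is
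$$\mathcal Q_\Omega=\big\langle\Theta^2-u^\mu{}_{;\nu}u^\nu{}_{;\mu}\big\rangle-\tfrac23\langle\Theta\rangle^2.$$

**Corollary 8.3.** *For the solutions of Theorem 8.2,*
$$\big|\langle\Theta\rangle-3\mathcal H/a\big|+\big|\langle\rho\rangle-\bar m/a^3\big|+|\mathcal Q_\Omega|\lesssim\epsilon+\epsilon/r.$$
*If light is emitted at time $t_1$ and received at time $t_2$ by observers moving with the fluid, its redshift $\mathsf z$ satisfies*
$$1+\mathsf z=\frac{a(t_2)}{a(t_1)}\big(1+O(\epsilon)\big).$$

*Proof.* Since $h$ and $\partial h$ are $O(\epsilon)$ pointwise, we have
$$u^j{}_{;i}=a^{-1}(\mathcal H\delta_i^j+D_iv^j)+O(\epsilon),$$
and all other components of $u^\mu{}_{;\nu}$ are $O(\epsilon)$. As in the Newtonian computation of Buchert and Ehlers [BE], it follows that
$$a\Theta=3\mathcal H+D\cdot v+O(\epsilon),$$
$$a^2\big(\Theta^2-u^\mu{}_{;\nu}u^\nu{}_{;\mu}\big)=6\mathcal H^2+D\cdot\big(4\mathcal Hv+v\,D\cdot v-v\cdot Dv\big)+O(\epsilon).$$
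By (3.8), (6.2) and (7.7), we also have
$$a^3\rho=\bar m-D\cdot\Big(\frac a{4\pi}F_N+q\Big)+O(\epsilon).$$
The volume element is $a^3(1+O(\epsilon))\,dX$. The $x$-divergence of a bounded field has average $O(\epsilon/r)$ over $\Omega$. This proves the first claim.

Null geodesics of $g$ are reparametrized null geodesics of $\gamma$. If $k$ is the $\gamma$-affine tangent, then $dk^\mu/dt=O(\epsilon)k^0$. The frequency measured by the fluid is $-g(u,a^{-2}k)=a^{-1}k^0(1+O(\epsilon))$. This proves the second claim. ∎

## Appendix A. Sobolev–Moser Estimates on Two Scales

**Lemma A.1.**

*(a) We have $\|\varphi\|_{L^\infty}\lesssim\|\varphi\|_2$, and*
$$|\varphi|_k\lesssim\|\varphi\|_k\lesssim\epsilon^{-3/2}|\varphi|_k,\qquad \|\varphi\|_0\lesssim\epsilon^{-1/2}(|\varphi|_0+|\nabla\varphi|_0).$$

*(b) For $j\ge2$ and $0\le k\le j$, and for $1\le|I|\le l\le s$,*
$$\|\varphi\psi\|_k\lesssim\|\varphi\|_j\|\psi\|_k,\qquad \|[D^I,\varphi]\psi\|_0\lesssim\|D\varphi\|_{s-1}\|\psi\|_{l-1}.$$
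*Both inequalities remain true if $|\cdot|$ replaces $\|\cdot\|$ on the left and on $\psi$. Composition with a smooth function is bounded and Lipschitz on bounded sets of functions with values in a compact part of its domain. This holds for $\|\cdot\|_{s-1}$, for $\|\cdot\|_s$, and uniformly in $\delta$ for $\|\cdot\|_{s-1}+\delta\|\cdot\|_s$.*

*(c) $|\varphi|_{s-1}\lesssim|\varphi|_\sharp\lesssim\epsilon^{\sigma-1}|\varphi|_{s-1}$.*

*(d) $\|\varphi\|_s\lesssim\epsilon^{-\sigma/2}(|\varphi|_\sharp+|\nabla\varphi|_\sharp)$.*

*Proof.* A unit $X$-ball is covered by $O(\epsilon^{-3})$ unit $x$-cubes, and $dX=\epsilon^3dx$. Part (a) follows from this, from Sobolev embedding, and, for the last inequality, from Hölder's inequality and $H^1\subset L^6$ on a unit $X$-ball.

For (b), apply the usual product and composition estimates [M, Ch. 2] on each unit $x$-cube. Then take either the supremum or the square sum over the cubes. The $\delta$-dependent statement follows from the tame bound $\|\varphi\psi\|_s\lesssim\|\varphi\|_s\|\psi\|_{s-1}+\|\varphi\|_{s-1}\|\psi\|_s$ and its analogue for compositions.

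Part (c) follows from the definition of $|\cdot|_\sharp$, since $\epsilon^{\sigma-1}\ge1$.

For (d), normalize $|\varphi|_\sharp+|\nabla\varphi|_\sharp=1$. Then $|\varphi|_0+|\nabla\varphi|_0\le1$ and $|\nabla^2\varphi|_{s-2}\le\epsilon^{-\sigma}$. Agmon's inequality $\|\varphi\|_{L^\infty}^2\lesssim\|\varphi\|_{H^1}\|\varphi\|_{H^2}$ on unit $X$-balls gives $\|\varphi\|_{L^\infty}\lesssim\epsilon^{-\sigma/2}$. By (a),
$$\|D\varphi\|_0=\epsilon\|\nabla\varphi\|_0\lesssim\epsilon^{1/2-\sigma},\qquad \|D^2\varphi\|_{s-2}=\epsilon^2\|\nabla^2\varphi\|_{s-2}\lesssim\epsilon^{1/2-\sigma}.$$
Finally, $\epsilon^{1/2-\sigma}\le\epsilon^{-\sigma/2}$. ∎

## Appendix B. Screened Potentials

For $\lambda=1,\frac12,\frac14,\dots$, let $P_\lambda\varphi=(\chi_{1/\lambda}-\chi_{2/\lambda})*\varphi$, and let $P_>\varphi=\varphi-\chi*\varphi$. We use three standard facts, for $j=0,1,2$ and uniformly in $\kappa\in[0,1]$.

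1. The operator $D^j\mathcal K_\kappa P_>$ is a Fourier multiplier of order $j-2$, and its kernel decays rapidly away from the origin. It therefore maps $\|\cdot\|_k$ to $\|\cdot\|_{k+2-j}$.
2. By scaling, $\|D^j\mathcal K_\kappa P_\lambda\varphi\|_k\lesssim\lambda^j(\kappa^2+\lambda^2)^{-1}\|P_\lambda\varphi\|_{L^\infty}$ for each $k$.
3. We have $\|P_\lambda\varphi\|_{L^\infty}\lesssim\min(\|\varphi\|_0,\lambda^\beta[\varphi]_\beta)$. By Bernstein's inequality, $[D\varphi]_{1+\beta}\lesssim[\varphi]_\beta$.

If $\kappa>0$, and if either $j\ge1$ or $[\varphi]_\beta<\infty$ for some $\beta>0$, then $\chi_R*D^j\mathcal K_\kappa\varphi\to0$ uniformly as $R\to\infty$. In that case
$$D^j\mathcal K_\kappa\varphi=D^j\mathcal K_\kappa P_>\varphi+\sum_\lambda D^j\mathcal K_\kappa P_\lambda\varphi.$$
For $\kappa=0$ we take this series as the definition.

**Lemma B.1.** *Let $\beta\in\{\sigma,1+\sigma\}$ and $\|\varphi\|_k+[\varphi]_\beta\le1$. For $j=0,1,2$ and $0<\kappa\le1$,*
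$$\|D^j\mathcal K_\kappa\varphi\|_{k+2-j}\lesssim1+\kappa^{\beta+j-2}.$$
*If $\beta=1+\sigma$, then $D\mathcal K_0\varphi$ is defined, and for $0\le\kappa\le1$,*
$$\|D\mathcal K_\kappa\varphi\|_{k+1}+[D\mathcal K_\kappa\varphi]_\sigma\lesssim1,\qquad \|D\mathcal K_\kappa\varphi-D\mathcal K_0\varphi\|_{k+1}\lesssim\kappa^\sigma.$$

*Proof.* Since $\beta+j$ is positive and different from 2,
$$\sum_\lambda\frac{\lambda^{\beta+j}}{\kappa^2+\lambda^2}\lesssim1+\kappa^{\beta+j-2}.$$
This proves the first bound. For $\beta=1+\sigma$ and $j=1$, the term of frequency $\lambda$ is $O(\lambda^\sigma)$, even when $\kappa=0$. Convolution with $\chi_R$ retains only frequencies $\lesssim1/R$. This proves the second bound.

For the last bound, the difference of the two operators is $-\kappa^2\mathcal K_\kappa D\mathcal K_0$. Its high-frequency part contributes $O(\kappa^2)$. Its dyadic parts contribute $\sum_\lambda\lambda^\sigma\kappa^2/(\kappa^2+\lambda^2)\lesssim\kappa^\sigma$. ∎

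**Lemma B.2.**

*(a) $\|\nabla^2G\varphi\|_k\lesssim\ell\|\varphi\|_k$, and $\|\nabla G\operatorname{div}q\|_s\lesssim\ell\|q\|_0+\|D\cdot q\|_{s-1}$.*

*(b) $\|G\varphi\|_s+\|\nabla G\varphi\|_s\lesssim|\varphi|_0^{1/2}\|\varphi\|_{s-1}^{1/2}+\epsilon\ell\|\varphi\|_{s-1}\lesssim\|\varphi\|_{s-1}$.*

*(c) $|\nabla^2\varphi|_k\lesssim|\Delta\varphi|_k+|\varphi|_k$, and $\|G\varphi\|_s+\|\nabla G\varphi\|_s\lesssim\epsilon^{-\sigma/2}|\varphi|_\sharp$.*

*Proof.* (a) We have $\nabla^2G=D^2\mathcal K_\epsilon$ and $\sum_\lambda\lambda^2/(\epsilon^2+\lambda^2)\lesssim\ell$. For the second inequality, regard the high-frequency part as $D\mathcal K_\epsilon P_>$ applied to $D\cdot q$.

(b) The kernel of $G$ is $e^{-|X|}/(4\pi|X|)$. It and its gradient are locally in $L^{4/3}$ and decay exponentially. Therefore
$$\|G\varphi\|_{L^\infty}+\|\nabla G\varphi\|_{L^\infty}\lesssim\sup_{X_0}\|\varphi\|_{L^4(|X-X_0|<1,\,dX)}\lesssim|\varphi|_0^{1/2}\|\varphi\|_{L^\infty}^{1/2}.$$
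The higher derivatives are estimated from $D\nabla G=\epsilon\nabla^2G$, part (a), and $DG=\epsilon\nabla G$.

(c) The operators $G$, $\nabla G$ and $\nabla^2G$ are bounded on $L^2$, and their kernels decay exponentially away from the origin. Hence they are bounded in $|\cdot|_0$. They commute with derivatives, so they are also bounded in $|\cdot|_k$ and $|\cdot|_\sharp$. The first inequality follows from $\varphi=G(\varphi-\Delta\varphi)$. The second follows from Lemma A.1(d), applied to $G\varphi$ and $\nabla G\varphi$. ∎
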